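\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{innercustomth}{Theorem}
\newenvironment{customth}[1]
  {\renewcommand\theinnercustomth{#1}\innercustomth}
  {\endinnercustomth}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\newtheorem{Ex}[Lemma]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
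\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\len}{length}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\sEnd}{\underline{\End}}

\title[Torsion-free modules over noetherian domains]{Torsion-free Modules over Commutative Noetherian Domains of Arbitrary Krull Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative noetherian domain, and let $\F_R$ be the class of direct sums of finitely generated torsion-free $R$-modules. We determine when $\F_R$ is closed under direct summands, with no restriction on the Krull dimension or on the normalization of $R$.

For local $R$, this happens exactly when every ideal of the henselization is isomorphic to an extended ideal. We translate this into explicit conditions on divisor class groups and on the singularities of $R$ in codimension one. In general, it happens exactly when it does at all maximal ideals and at most one of these localizations has an ideal that needs three generators.

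We also determine the commutative noetherian local rings over which all pure projective modules are direct sums of finitely generated modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $R$ be a commutative noetherian domain. By a \emph{lattice} we mean a finitely generated torsion-free $R$-module, and $\F_R$ stands for the class of direct sums of lattices. The direct summands of the modules in $\F_R$ are the torsion-free pure projective modules. In this paper we decide for which $R$ they all belong to $\F_R$.

There is a classical sufficient condition. By the Crawley--J\'onsson--Warfield Theorem, a direct summand of a direct sum of finitely generated modules with local endomorphism rings is again such a direct sum \cite[Corollary~2.55]{libro}. This covers henselian local domains.

The problem has been studied in detail in Krull dimension one. P\v r\'\i hoda \cite{P3} considered domains with module-finite normalization. \'Alvarez, Herbera and P\v r\'\i hoda \cite{AHP} proved that, over a one-dimensional local noetherian domain, $\F_R$ is closed under direct summands if and only if $R$ is \emph{unibranch}, that is, its integral closure $\ol R$ is local. For non-local domains of dimension one they found necessary conditions, and showed them to be sufficient if $R$ is semilocal or has module-finite normalization. The summands of direct sums of copies of a single module are examined further in \cite{AHP2,HPW}. These characterizations depend on the fact that, in dimension one, the stable endomorphism ring of a lattice is artinian. We know of no earlier characterization in higher dimension.

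Our first theorem settles the local case. We write $R^h$ for the henselization of $R$, $e(-)$ for the multiplicity, $\Cl(-)$ for the divisor class group of a Krull domain, and $\ol\fa$ for the integral closure of an ideal $\fa$.

\begin{customth}{A}\label{A} \emph{(Theorem~\ref{local})}
The following statements are equivalent for a noetherian local domain $R$.
\begin{itemize}
\item[(i)] $\F_R$ is closed under direct summands.
\item[(ii)] Every indecomposable lattice has local endomorphism ring.
\item[(iii)] Every ideal of $R^h$ is isomorphic to $IR^h$ for some ideal $I$ of $R$.
\item[(iv)] $R$ is unibranch, the map $\Cl(\ol R)\to\Cl(\ol{R^h})$ is onto, and every non-zero prime $\fp$ such that $R/\fp$ is not henselian has height one and satisfies one of the following:
\begin{itemize}
\item[(a)] $R_\fp$ is a discrete valuation ring;
\item[(b)] $e(R_\fp)=2$ and $R/\fp$ is unibranch;
\item[(c)] $e(R_\fp)=3$, the $R_\fp$-module $\fp R_\fp/\ol{\fp^2R_\fp}$ is not cyclic, and $\ol R/\fq$ is unibranch for every prime $\fq$ of $\ol R$ lying over $\fp$.
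\end{itemize}
\end{itemize}
\end{customth}

In dimension one, (iv) only says that $R$ is unibranch. The remaining conditions appear from dimension two on. For example, the property holds for all regular local rings of dimension two. It holds for the local ring at the origin of the complex surface $x^2+y^3+z^5=0$, but not for that of $x^2+y^3+z^7=0$. It fails for every domain of dimension at least three that is essentially of finite type over a field or over $\mathbb Z$.

The second theorem reduces the general problem to the local one. A ring has the \emph{two-generator property} if each of its ideals is generated by two elements.

\begin{customth}{B}\label{B} \emph{(Theorem~\ref{global})}
Let $R$ be a noetherian domain. Then $\F_R$ is closed under direct summands if and only if
\begin{itemize}
\item[(1)] $R_\fm$ satisfies the conditions of Theorem~\ref{A} for every maximal ideal $\fm$, and
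\item[(2)] there is at most one maximal ideal $\fm$ such that $R_\fm$ does not have the two-generator property.
\end{itemize}
\end{customth}

Herbera, P\v r\'\i hoda and Wiegand \cite[Question~1.1]{HPW} consider whether all pure projective modules over a noetherian local ring are direct sums of finitely generated modules. They note that this is so for complete rings and for discrete valuation rings, and they give counterexamples. Our methods identify the rings for which the answer is positive.

\begin{customth}{C}\label{C} \emph{(Theorem~\ref{pure})}
The following statements are equivalent for a commutative noetherian local ring $R$.
\begin{itemize}
\item[(i)] Every pure projective module is a direct sum of finitely generated modules.
\item[(ii)] Every finitely generated indecomposable module has local endomorphism ring.
\item[(iii)] Every ideal of $R^h$ is equal to $IR^h$ for some ideal $I$ of $R$.
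\item[(iv)] For every prime $\fp$ the domain $R/\fp$ is unibranch, and it is henselian whenever $\fp R_\fp$ is not principal.
\end{itemize}
\end{customth}

Let us explain how the proofs are arranged and where their ingredients come from.

In Section~\ref{s:lifting} we adapt the lifting technique of \cite[\S1]{AHP}, which rests on \cite{traces}. Instead of factoring out the maps that pass through free modules, we factor out those that pass through an auxiliary module $Y$. Section~\ref{s:endo} supplies $Y$: over a unibranch local domain of dimension at least two, every non-zero lattice has a submodule of finite colength with local endomorphism ring. This is the step that removes the restriction on the dimension.

Section~\ref{s:descent} reduces the descent of lattices from $R^h$ to a condition on class groups and a condition at the primes of height one. The closest earlier results concern descent from the completion. They are due to Levy and Odenthal \cite{LO} in dimension one, and to Weston \cite{weston}, who found the role of the class group for analytically normal domains of dimension two; see also \cite[Chapter~2]{LW}.

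The primes of height one are treated in Sections~\ref{s:matrix} and~\ref{s:local}, where Theorem~\ref{A} is proved. The tools are the Drozd--Ro\u{\i}ter conditions and a version of the reduction algorithm for matrix problems of Kleiner, Ro\u{\i}ter and Belitskii (cf.~\cite{belitskii}).

Section~\ref{s:global} contains the proof of Theorem~\ref{B}. The parity obstruction used there is that of \cite{P3} and \cite[Theorem~6.2]{AHP}, and the converse borrows an idea from \cite[Proposition~8.5]{AHP}. Theorem~\ref{C} is proved in Section~\ref{s:pure}, and the examples are in Section~\ref{s:examples}.

\bigskip

The letter $R$ always denotes a commutative noetherian ring. If $R$ is a domain, $Q$ is its field of fractions, an \emph{overring} is a ring between $R$ and $Q$, and an overring is \emph{finite} if it is a finitely generated $R$-module. We write $\add(M)$ and $\Add(M)$ for the classes of direct summands of finite, respectively arbitrary, direct sums of copies of $M$. ``Almost all'' means all but finitely many. Recall that $\End(M)$ is semiperfect exactly when $M$ is a finite direct sum of modules with local endomorphism rings. Results of \cite{AHP} are numbered as in the arXiv version.

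\section{Lifting direct summands modulo a trace ideal}\label{s:lifting}

Let $M$, $X$ and $Y$ be finitely generated $R$-modules. We denote by $\sHom_Y(M,X)$ the quotient of $\Hom_R(M,X)$ by the maps that factor through some $Y^n$, and we put $\sEnd_Y(M)=\sHom_Y(M,M)$. These constructions commute with localization.

\begin{Lemma}\label{lift}
Assume that every module in $\Add(M\oplus Y)$ is a direct sum of finitely generated modules. Let $e$ be an idempotent of $E=\sEnd_Y(M)$. Then there is $X\in\add(M\oplus Y)$ such that $\sHom_Y(M,X)\cong eE$ as right $E$-modules.
\end{Lemma}

\begin{proof}
Put $L=M\oplus Y$ and $T=\End_R(L)$. Let $\varepsilon\in T$ be the projection onto $Y$, and let $I=T\varepsilon T$, the trace ideal of $\varepsilon T$. The functor $\Hom_R(L,-)$ is an equivalence between $\Add(L)$ and the projective right $T$-modules \cite[Theorem~4.7]{libro}. For $X\in\add(L)$, the submodule $\Hom_R(L,X)I$ consists of the maps that factor through some $Y^n$. Hence $T/I\cong E$ and $\Hom_R(L,X)/\Hom_R(L,X)I\cong\sHom_Y(M,X)$.

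Projective modules lift modulo the trace ideal of a projective module \cite[Theorem~3.1]{traces}. So there is a projective $T$-module $P$ with $P/PI\cong eE$. By hypothesis, $P\cong\bigoplus_j\Hom_R(L,X_j)$ with $X_j\in\add(L)$. As $P/PI$ is cyclic, almost all these summands vanish modulo $I$. Let $X$ be the direct sum of the remaining $X_j$.
\end{proof}

\begin{Prop}\label{semiperfect}
Keep the hypothesis of Lemma~\ref{lift}, and let $\fm$ be a maximal ideal such that $Y_\fm$ has local endomorphism ring. Assume one of the following:
\begin{itemize}
\item[(i)] $E_\fp=0$ for every prime $\fp\subsetneq\fm$;
\item[(ii)] $R$ is local and $E$ is semiperfect.
\end{itemize}
Then $\End_{R_\fm}(M_\fm)$ is semiperfect.
\end{Prop}

\begin{proof}
In case (i), either $E_\fm=0$ or $\fm$ is an isolated point of the support of $E$, so $E_\fm$ is an artinian direct factor of the ring $E$. Thus, in both cases, $E_\fm$ is semiperfect and its idempotents come from idempotents of $E$.

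Let $T$ be the semilocal ring $\End(M_\fm\oplus Y_\fm)$, let $\varepsilon$ be the projection onto $Y_\fm$, and let $I=T\varepsilon T$, so that $T/I\cong E_\fm$. Since $\varepsilon T\varepsilon$ is local, $\varepsilon T$ is the projective cover of a simple module $U_0$, and $U_0$ is the only simple module not annihilated by $I$.

Let $U$ be any other simple $T$-module. Choose an idempotent $e\in E$ such that $eE_\fm$ is a projective cover of $U$ over $E_\fm$. Localizing the module given by Lemma~\ref{lift}, we get a finitely generated projective $T$-module $P$ with $P/PI\cong eE_\fm$. Then $P/PJ(T)\cong U\oplus U_0^n$ for some $n$. The projective cover $(\varepsilon T)^n$ of $U_0^n$ splits off $P$, and its complement is a projective cover of $U$. All simple $T$-modules have projective covers, so $T$ is semiperfect. Hence so is its corner $\End(M_\fm)$.
\end{proof}

\section{Lattices with local endomorphism ring}\label{s:endo}

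To apply Proposition~\ref{semiperfect} to a lattice $M$, we need a lattice with local endomorphism ring that agrees with $M$ away from $\fm$. We obtain it from a valuation with transcendental residue field.

\begin{Remark}\label{transcendental}
Let $(R,\fm,k)$ be a local domain of dimension at least two, let $x,y$ be part of a system of parameters, and put $\tau=y/x$. Parameters are analytically independent \cite[Theorem~14.5]{matsumura}, so every polynomial over $R$ that vanishes at $\tau$ has its coefficients in $\fm$. Thus $R[\tau]/\fm R[\tau]$ is a polynomial ring $k[t]$, where $t$ is the class of $\tau$. Consequently $S=R[\tau]_{\fm R[\tau]}$ is a noetherian local overring of $R$ with $S/\fm S=k(t)$.
\end{Remark}

\begin{Prop}\label{key}
Let $(R,\fm,k)$ be a unibranch local domain of dimension at least two, and let $M$ be a non-zero lattice. Then $M$ has a submodule $Y$ such that $M/Y$ has finite length and $\End_R(Y)$ is local.
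\end{Prop}

\begin{proof}
Let $\cO\subseteq Q$ be a discrete valuation ring dominating the ring $S$ of Remark~\ref{transcendental}. Let $\pi$ be a uniformizer of $\cO$ and let $\kappa\supseteq k(t)$ be its residue field. Let $r$ be the rank of $M$, and consider the column $v=(\tau^{r+1},\dots,\tau^{2r})^{\mathsf T}$. We may assume that $R^r+Rv\subseteq M\subseteq Q^r$. Since $\fm\subseteq\pi\cO$, there is $n$ with $\fm^nM\subseteq\pi\cO^r$. Put
\[Y=R^r+Rv+\fm^nM.\]
Then $Y\cO=\cO^r$, and the image of $Y$ in $\kappa^r$ is $U=k^r+k\bar v$. An endomorphism $\phi$ of $Y$ is therefore a matrix over $\cO$ whose reduction $\bar\phi\in M_r(\kappa)$ preserves $U$.

The columns of $\bar\phi$ lie in $U$, so $\bar\phi=C+\bar vc$ with $C\in M_r(k)$ and $c$ a row over $k$. Moreover,
\[\bar\phi\bar v=C\bar v+(c\bar v)\bar v\in U.\]
The entries of $C\bar v$ and of the elements of $U$ are polynomials in $t$ of degree at most $2r$. If $c\neq0$, the entries of $(c\bar v)\bar v$ have degree at least $2r+2$. Hence $c=0$, and $C\bar v\in k^r+\beta\bar v$ for some $\beta\in k$. As $1,t^{r+1},\dots,t^{2r}$ are linearly independent, $\bar\phi=C$ is the scalar matrix $\beta$.

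We obtain an onto ring homomorphism $\End_R(Y)\to k$, $\phi\mapsto\beta$. It remains to see that $\phi$ is invertible if $\beta\ne0$. Since $\phi$ is integral over $R$, its characteristic polynomial has coefficients in $\ol R$. The prime $\pi\cO\cap\ol R$ lies over $\fm$, so it is the only maximal ideal of $\ol R$, and it does not contain $\det\phi$. Thus $\det\phi$ is a unit of $\ol R$ and $\phi^{-1}$ is integral over $R$. It follows that $\phi^{-1}\in R[\phi]\subseteq\End_R(Y)$.
\end{proof}

\begin{Th}\label{necessary}
Let $R$ be a domain. Assume that, for every lattice $L$, all modules in $\Add(L)$ are direct sums of finitely generated modules. Then, for every maximal ideal $\fm$, the ring $R_\fm$ is unibranch and its indecomposable lattices have local endomorphism rings.
\end{Th}

\begin{proof}
Let $S$ be a finite overring of $R$, and put $Y=R+\fm S$. Then $\End(Y_\fm)=R_\fm+\fm S_\fm$ is a local ring. Multiplication on $S$ by an element of $\fm$ factors through $Y$, so $\fm$ annihilates $\sEnd_Y(S)$. By Proposition~\ref{semiperfect}(i), the domain $\End(S_\fm)=S_\fm$ is semiperfect, hence local. As $\ol{R_\fm}$ is the directed union of the rings $S_\fm$, it is local.

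Every $R_\fm$-lattice is the localization of an $R$-lattice. So let $M\neq 0$ be an $R$-lattice; we show that $\End(M_\fm)$ is semiperfect. If $\fm$ has height at most one, apply Proposition~\ref{semiperfect}(i) with $Y=R$. Otherwise, take $Y'\subseteq M_\fm$ as in Proposition~\ref{key} and put $Y=M\cap Y'$. Then $Y_\fm=Y'$ and $\fm^nM\subseteq Y$ for some $n$. Hence $\fm^n$ annihilates $\sEnd_Y(M)$, and Proposition~\ref{semiperfect}(i) applies again.
\end{proof}

\section{Descent from the henselization}\label{s:descent}

In this section $(R,\fm)$ is local, $H=R^h$, and $M^h=M\otimes_RH$. A finitely generated $H$-module is \emph{extended} if it is isomorphic to some $M^h$. For an $H$-module $N$ and a prime $\fp$ of $R$, we write $N_\fp=N\otimes_RR_\fp$.

We use the following standard facts; see \cite[\S18.6]{EGA}. The ring $H$ is noetherian, and it is a faithfully flat direct limit of \'etale $R$-algebras. In particular, $H$ is reduced if $R$ is, and normalization commutes with $-\otimes_RH$. If $D$ is a local integral $R$-algebra, then $D\otimes_RH$ is the henselization of $D$. A local domain is unibranch if and only if its henselization is a domain. Module-finite algebras over henselian local rings are semiperfect \cite[Chapter~1]{LW}.

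Set
\[W=\{\fp\in\operatorname{Spec}R\mid R/\fp\text{ is not henselian}\}.\]
Any prime contained in a member of $W$ belongs to $W$. If no prime in $W$ contains the ideal $\fa$, then $R/\fa=H/\fa H$ \cite[Corollary~1.15]{FSW}.

Let $k(\fp)$ be the residue field at $\fp$. The ring $\ell(\fp)=k(\fp)\otimes_RH$ is the total quotient ring of $(R/\fp)^h$, and it is a finite product of separable algebraic extensions of $k(\fp)$. It is a field exactly when $R/\fp$ is unibranch. If $\fp\in W$, then $\ell(\fp)\ne k(\fp)$ by faithful flatness, and $k(\fp)$ is infinite because $\fp\neq\fm$.

\begin{Lemma}\label{KS}
The finitely generated indecomposable $R$-modules have local endomorphism rings if and only if all finitely generated $H$-modules are extended.

If $R$ is a domain, the indecomposable lattices have local endomorphism rings if and only if all finitely generated $H$-modules that are torsion-free over $R$ are extended.
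\end{Lemma}

\begin{proof}
For finitely generated $M$, the rings $\End(M)$ and $\End(M^h)$ agree modulo $\fm$, so one is local if and only if the other is.

Every finitely generated $H$-module $N$ is a direct summand of some $M^h$ with $M$ finitely generated \cite[\S3]{FSW}. If $N$ is torsion-free over $R$, we may factor out the torsion of $M$. If $M$ is a direct sum of modules with local endomorphism rings, then $N$ is extended by the Krull--Schmidt Theorem.

Conversely, let $M$ be indecomposable and suppose that all summands of $M^h$ are extended. Since $M^h$ determines $M$ up to isomorphism \cite[\S3]{FSW}, the module $M^h$ is indecomposable. So $\End(M^h)$ is local, and so is $\End(M)$.
\end{proof}

The next lemma says that the obstructions to descent lie in $W$. Part (iii) is a variant of the two-out-of-three principle of \cite[\S3]{FSW}.

\begin{Lemma}\label{gluing}
Let $M$ be a finitely generated $R$-module.
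\begin{itemize}
\item[(i)] If $z\in M^h$ vanishes in $(M^h)_\fp$ for all $\fp\in W$, then $z\in M$.
\item[(ii)] Let $N$ be an $H$-submodule of $M^h$ such that $N_\fp$ is generated by elements of $M_\fp$ for all $\fp\in W$. Then $N=(N\cap M)^h$.
\item[(iii)] Let $0\to N'\to N\to N''\to0$ be an exact sequence of finitely generated $H$-modules that splits at every $\fp\in W$. If $N'$ and $N''$ are extended, so is $N$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i). No prime in $W$ contains $\fa=\ann_R(z)$. Therefore $z\in(0:_{M^h}\fa)=(0:_M\fa)^h=(0:_M\fa)$.

(ii). After factoring out $N\cap M$, we may assume that $N\cap M=0$. Then $N_\fp=0$ for all $\fp\in W$. By (i), $N\subseteq M$, so $N=0$.

(iii). Write $N'=(M')^h$ and $N''=(M'')^h$. The class of the sequence lies in $\Ext^1_R(M'',M')^h$ and vanishes at all $\fp\in W$. By (i), it lies in $\Ext^1_R(M'',M')$.
\end{proof}

Suppose that $R$ is a unibranch domain. By the Mori--Nagata Theorem, $\ol R$ and $\ol H=\ol R\otimes_RH$ are Krull domains. Every divisor of a Krull domain is the divisor of a finitely generated fractional ideal. By flatness there is a map $\Cl(\ol R)\to\Cl(\ol H)$, which sends the class of $I\ol R$ to the class of $I\ol H$ for each fractional ideal $I$ of $R$; see \cite[\S\S5--6]{fossum}.

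For the rest of the section we assume:
\begin{equation}\label{standing}
\parbox{0.85\textwidth}{$R$ is a unibranch domain, the primes in $W_1=W\setminus\{0\}$ have height one, and $\Cl(\ol R)\to\Cl(\ol H)$ is onto.}
\end{equation}
For $\fp\in W_1$, the ring $H_\fp$ is a semilocal domain of dimension one whose maximal ideals lie over $\fp$. The rings $\ol R_\fp$ and $\ol H_\fp$ are semilocal principal ideal domains. A non-zero element of $H$ is a unit in $H_\fp$ for almost all $\fp\in W_1$.

\begin{Prop}\label{rankone}
Assume \eqref{standing}. Let $J$ be a non-zero fractional ideal of $H$ such that $J_\fp$ is principal for all $\fp\in W_1$. Then $J$ is extended.
\end{Prop}

\begin{proof}
After scaling $J$, we may assume that $J\ol H$ and $I\ol H$ have the same divisor for some fractional ideal $I$ of $R$. For $\fp\in W_1$, the ideal $J\ol H_\fp=I\ol H_\fp$ is then generated by an element of $Q$. Hence
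\[J_\fp=a_\fp u_\fp H_\fp\qquad\text{with }a_\fp\in Q^*\text{ and }u_\fp\in(\ol H_\fp)^*,\]
and we can take $a_\fp=u_\fp=1$ for almost all $\fp$. Choose a finite overring $S$ of $R$ such that each $u_\fp$ is a unit of $(S^h)_\fp$. The rings $S$ and $S^h$ are local. Choose $0\ne c\in R$ such that $cS\subseteq R$ and $c\in\fp$ whenever $u_\fp\neq1$. Let $T$ be the finite set of primes in $W_1$ that contain $c$.

We claim that there is a unit $v$ of $S^h$ with $u_\fp\in v\,Q^*H_\fp^*$ for all $\fp\in T$. We may assume that $T\neq\emptyset$. Put $\Sigma=R\setminus\bigcup_{\fp\in T}\fp$, and let $D$ be the image of $S$ in $(S/cS)_\Sigma$. Then
\[D^h\subseteq (D^h)_\Sigma=\prod_{\fp\in T}(S^h/cS^h)_\fp .\]
Write the unit $(u_\fp)_{\fp\in T}$ of this product as $u/s$, with $u\in D^h$ and $s\in\Sigma$. The ideal $uD^h$ agrees with $D^h$ at every $\fp\in W$, because $D_\fp=0$ for $\fp\in W\setminus T$. By Lemma~\ref{gluing}(ii), it is generated by elements of $D$. As $D^h$ is local, one of these elements generates it. Hence $u$ is the image of $bv$ for some $b\in S$ and some unit $v$ of $S^h$. For $\fp\in T$ we get
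\[u_\fp\in v\,(b/s)\,\bigl(1+c(S^h)_\fp\bigr)\subseteq v\,Q^*H_\fp^*,\]
which proves the claim.

For $\fp\in W_1\setminus T$, we have $u_\fp=1$ and $(S^h)_\fp=H_\fp$. So $v^{-1}J_\fp$ is generated by an element of $Q$ for every $\fp\in W$. Choose $0\neq d\in R$ with $dv^{-1}J\subseteq H$, and apply Lemma~\ref{gluing}(ii).
\end{proof}

\begin{Prop}\label{allranks}
Assume \eqref{standing}. Assume also that, for each $\fp\in W_1$, every $H_\fp$-lattice is extended from an $R_\fp$-lattice. Then every $H$-lattice $N$ is extended.
\end{Prop}

\begin{proof}
We use the following consequence of Nakayama's Lemma, for primes of $H$ and for primes in $W_1$. Let $P_1,\dots,P_n$ be distinct primes of height one, and let $f_1,\dots,f_n$ be maps between two fixed $H$-lattices, with $f_i$ onto at $P_i$. If $a_i\in\bigcap_{j\ne i}P_j\setminus P_i$, then $\sum a_if_i$ is onto at every $P_i$.

\emph{Step 1: $N_\fp$ is free for all $\fp\in W_1$.} We argue by induction on the rank $r$ of $N$. The case $r=1$ is Proposition~\ref{rankone}, so let $r\geq2$. Let $\Omega$ be the set of primes of $H$ lying over $W_1$. Take a non-zero map $\phi_1\colon N\to H$, and let $\Omega_1\subseteq\Omega$ be the finite set of primes at which it is not onto. Take $\phi_2\colon N\to H$ onto at all primes in $\Omega_1$. By adding a map with image in all these primes, we can make $\phi_2$ linearly independent of $\phi_1$. Then $(\phi_1,\phi_2)\colon N\to H^2$ is onto at all primes of $\Omega$ outside a finite set $\Omega_2\supseteq\Omega_1$.

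Choose $a\in H$ that lies in all primes of $\Omega_2\setminus\Omega_1$ and in none of $\Omega_1$. Then $\phi=\phi_1+a\phi_2$ is onto at every prime in $\Omega$. So $0\to\Ker\phi\to N\to\phi(N)\to0$ splits on $W$, and the induction hypothesis applies to both ends. By Lemma~\ref{gluing}(iii), $N$ is extended.

\emph{Step 2: the general case.} Let $T$ be the finite set of $\fp\in W_1$ such that $N_\fp$ is not free; we may assume that $T\neq\emptyset$. For $\fp\in T$, choose an $R_\fp$-lattice $M(\fp)\subseteq R_\fp^r$ from which $N_\fp$ is extended. Put $M=R^r\cap\bigcap_{\fp\in T}M(\fp)$. Then $M_\fp=M(\fp)$ for $\fp\in T$, and $M_\fp=R_\fp^r$ for all other $\fp\in W_1$.

There is a map $f\colon N\to M^h$ that is onto, hence bijective, at every prime in $T$. It is bijective at all primes of $W_1$ outside a finite set $T'$ disjoint from $T$. There is also a map $g\colon H^r\to M^h$ that is bijective at every prime in $T'$. Consider
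\[(f,g)\colon N\oplus H^r\longrightarrow M^h.\]
At each $\fp\in W$ this is a split epimorphism. Its kernel at $\fp$ is free, being isomorphic to $H_\fp^r$ if $\fp\notin T'$ and to $N_\fp$ if $\fp\in T'$. So the kernel of $(f,g)$ is extended by Step~1, and its image is extended by Lemma~\ref{gluing}(ii). By Lemma~\ref{gluing}(iii), $N\oplus H^r\cong X^h$ for some lattice $X$.

The trace ideal of $X^h$ is extended from that of $X$, so $X$ has a non-zero free summand whenever $X^h$ does. Cancelling copies of $H$ one at a time, we conclude that $N$ is extended.
\end{proof}

\section{Matrix problems of finite type}\label{s:matrix}

This section prepares the treatment of the primes of multiplicity three. Let $(A,\fn,k)$ be a noetherian local ring with $k$ infinite. Let $B$ be a flat local $A$-algebra with maximal ideal $\fn B$ and residue field $\ell$. A subscript $B$ denotes $-\otimes_AB$.

We need the following results of Dlab and Ringel \cite{DR}. A $k$-species of Dynkin type has only finitely many indecomposable representations, and the dimension vector is a bijection from these onto the positive roots. Each of them is obtained from a simple representation by reflection functors, so its endomorphism ring is one of the division algebras at the vertices.

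\begin{Def}
A \emph{matrix problem} $\cP=(E,V,\delta)$ consists of an $A$-algebra $E$, an $E$-bimodule $V$ on which $A$ acts centrally, both of finite length over $A$, and an $A$-linear derivation $\delta\colon E\to V$. Two elements $v,v'\in V$ are \emph{equivalent} if $gv-v'g=\delta(g)$ for some unit $g$ of $E$. The problem has \emph{finite type} if $(M_m(E),M_m(V),\delta)$ has finitely many equivalence classes for every $m\geq1$.

We call $E$ \emph{inert} if $E/J(E)$ is a product of matrix rings over fields $F$ such that $F\otimes_k\ell$ is a field.
\end{Def}

For $v\in V$, put $\delta_v(g)=\delta(g)+vg-gv$. This is a derivation, and $\End(v)=\Ker\delta_v$ is a subalgebra of $E$. A subbimodule $V'\subseteq V$ gives two new problems,
\[\cP/V'=(E,V/V',\delta)\qquad\text{and}\qquad\cP_v=(E',V',\delta_v),\]
where $E'=\delta_v^{-1}(V')=\End(v+V')$. For $u,u'\in V'$, the equation $g(v+u)-(v+u')g=\delta(g)$ reads $gu-u'g=\delta_v(g)$, and it forces $g\in E'$. Thus $v+u$ and $v+u'$ are equivalent in $\cP$ exactly when $u$ and $u'$ are equivalent in $\cP_v$, and $\End(v+u)=\End(u)$. All this is compatible with $M_m(-)$ and with $-\otimes_AB$. In particular, if $\cP$ has finite type, so do $\cP/V'$ and $\cP_v$.

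\begin{Prop}\label{reduction}
Let $\cP=(E,V,\delta)$ have finite type, with $E$ inert. Then every $w\in V_B$ is equivalent, over $E_B$, to an element $v\in V$ such that $\End(v)$ is inert.
\end{Prop}

\begin{proof}
We use induction on the length of $V$, and we may assume $V\neq0$. If $V'$ is a proper non-zero subbimodule, apply the induction hypothesis to $\cP/V'$. This lets us assume that $w\in v+V'_B$, with $v\in V$ and $\End(v+V')$ inert. Then apply it to $\cP_v$. So we may assume that $V$ is a simple bimodule.

Put $J=J(E)$. Then $JV=VJ=0$, and $\delta|_J$ is a bimodule map. Suppose that it is non-zero, hence onto. Write $w=\delta(j)$ with $j\in J_B$. The unit $1+j$ shows that $w$ is equivalent to $0$. Moreover, $\End(0)=\Ker\delta$ maps onto $E/J$ with nilpotent kernel, so it is inert.

If $\delta(J)=0$, we may replace $E$ by the semisimple $k$-algebra $E/J$. Then $V=\varepsilon_1V\varepsilon_2$ for some primitive central idempotents $\varepsilon_1,\varepsilon_2$. The equivalence classes are the orbits of an algebraic action of $E^*$ on the affine space $V$, and the scalars act trivially. As $k$ is infinite, the rational points of $V$ cannot be covered by finitely many orbits of smaller dimension.

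Suppose that $\varepsilon_1=\varepsilon_2$. Then $\delta$ vanishes on $E(1-\varepsilon_1)$, and the action factors through $(E\varepsilon_1)^*/k^*$. Since $\dim_kV\geq\dim_kE\varepsilon_1$, there are infinitely many orbits, a contradiction.

So $\varepsilon_1\neq\varepsilon_2$. Applying $\delta$ to $g\varepsilon_1=\varepsilon_1g$ gives $\delta_v=0$ for $v=\delta(\varepsilon_1)$. After translating by $v$, we may assume that $\delta=0$. Write $E\varepsilon_1=M_p(F_1)$ and $E\varepsilon_2=M_q(F_2)$. Then $V=M_{p\times q}(G)$, where $G$ is a residue field of $F_1\otimes_kF_2$. The equivalence classes are the isomorphism classes of representations, of dimension vector $(p,q)$, of the species with vertices $F_1,F_2$ and bimodule $G$. Put $a=[G:F_1]$ and $b=[G:F_2]$.

For the dimension vector $(a,2)$, the space of representations has dimension $2a[G:k]$, and the group acting on it has dimension $(a+4/b)[G:k]$. If $ab\geq4$, there are infinitely many orbits, since the scalars act trivially. Adding simple representations, we get infinitely many classes of dimension vector $(mp,mq)$ for large $m$, again a contradiction.

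Therefore $ab\leq3$, and the species is of Dynkin type. Because the $F_i\otimes_k\ell$ are fields, its extension to $\ell$ is a species with the same diagram. An indecomposable representation over $k$ has endomorphism ring $F_1$ or $F_2$, so it stays indecomposable over $\ell$. Comparing dimension vectors, we see that every representation over $\ell$ comes from one over $k$. The endomorphism ring of the latter is, modulo its radical, a product of matrix rings over $F_1$ and $F_2$. Hence $w$ is equivalent to some $v\in V$, and $\End(v)$ is inert.
\end{proof}

\section{Local domains}\label{s:local}

Until Theorem~\ref{local}, $R$ is a unibranch local domain and $\fp$ is a non-zero prime in $W$. We put
\[A=R_\fp,\qquad\fn=\fp A,\qquad k=A/\fn,\qquad B=H_\fp,\qquad\ell=B/\fn B.\]
Thus $B$ is a domain, faithfully flat over $A$, the field $k$ is infinite, and $\ell\neq k$. For now, $\ell$ need not be a field. As before, a subscript $B$ denotes $-\otimes_AB$.

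\subsection{Restrictions coming from ideals}

If every ideal of $H$ is extended as a module, then every non-zero fractional ideal of $B$ has the form $uI_B$, with $I$ a fractional ideal of $A$ and $u$ in the field of fractions of $B$.

\begin{Lemma}\label{three}
Assume that every ideal of $H$ is extended as a module. Then $\dim_kS/\fn S\leq3$ for every semilocal overring $S$ of $A$. In particular, $\fp$ has height one.
\end{Lemma}

\begin{proof}
Put $D=S/\fn S$, and suppose that $X\subseteq D$ is a subspace of dimension four. Let $w\in X\otimes_k\ell$, lift it to $\tilde w\in S_B$, and write $B+B\tilde w=uI_B$. Then $(IS)_B=u^{-1}S_B$. By faithful flatness $IS$ is invertible, hence principal. After scaling, $IS=S$ and $u$ is a unit of $S_B$. If $U$ is the image of $I$ in $D$, we obtain
\[\ell+\ell w=\bar u\,(U\otimes_k\ell).\]

Let $K$ be an algebraic closure of $k$. There are two distinct $k$-algebra maps $\ell\to K$. Let $w_1,w_2\in X_K=X\otimes_kK$ be the corresponding images of $w$. By the displayed equality, $K+Kw_2=v(K+Kw_1)$ for a unit $v$ of $D\otimes_kK$. So there is a point $(a:b:c:d)\in\mathbb P^3(K)$ such that
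\[(c+dw_2)w_1=a+bw_2,\qquad\text{and multiplication by $c+dw_2$ is injective on $X_K$.}\]
These conditions define a locally closed subset of $X_K\times X_K\times\mathbb P^3$. Its projection to the last two factors is injective, so its dimension is at most $7$.

On the other hand, as $w$ varies, the pairs $(w_1,w_2)$ form a $k$-subspace of $X_K\times X_K$. It spans this space over $K$, because the two maps $\ell\to K$ are linearly independent. Since $k$ is infinite, it is Zariski dense in a space of dimension $8$, a contradiction.

The last assertion follows from Remark~\ref{transcendental}, applied to $A$.
\end{proof}

From now on $\fp$ has height one. As $k$ is infinite, there is $x\in\fn$ with $\fn\ol A=x\ol A$, and then $\ol{\fn^2}=A\cap x^2\ol A$. Call a finite overring $S$ of $A$ \emph{large} if $\fn S=xS$ and $A\cap x^2S=\ol{\fn^2}$. Every finite overring is contained in a large one. For large $S$ we have $\dim_kS/xS=e(A)$ and $(A+xS)/(A+x^2S)\cong xS/(\fn+x^2S)$. Therefore
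\begin{equation}\label{count}
\dim_k\frac{A+xS}{A+x^2S}=e(A)-\dim_k\fn/\ol{\fn^2}.
\end{equation}
The left-hand side is the minimal number of generators of $(A+\fn S)/A$.

The primes $\fq$ of $\ol R$ over $\fp$ correspond to the maximal ideals of $\ol A$. The henselization of $\ol R/\fq$ is $(\ol R/\fq)\otimes_RH$, so $\ol R/\fq$ is unibranch exactly when $k(\fq)\otimes_k\ell$ is a field. Hence the three alternatives in Theorem~\ref{A} can be written as follows:
\begin{itemize}
\item[(a)] $e(A)=1$;
\item[(b)] $e(A)=2$ and $\ell$ is a field;
\item[(c)] $e(A)=3$, $\dim_k\fn/\ol{\fn^2}\geq2$, and $F\otimes_k\ell$ is a field whenever $F$ is the residue field at a maximal ideal of a large overring of $A$.
\end{itemize}

\begin{Prop}\label{abc}
If every ideal of $H$ is extended as a module, then one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds.
\end{Prop}

\begin{proof}
A finite overring $C$ of $B$ has the form $uI_B$, so $C=(C:C)=(I:I)_B$. Thus $C$ is generated, as a $B$-module, by $C\cap Q$. Let $S$ be a large overring of $A$, and put $D=S/\fn S$. It follows that every $\ell$-subalgebra of $D\otimes_k\ell$ equals $D_0\otimes_k\ell$ for a subalgebra $D_0$ of $D$. By Lemma~\ref{three}, $e(A)=\dim_kD\leq3$.

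Let $e(A)\geq2$. If $\ell=\ell_1\times\ell_2$ with both factors non-zero, then $\ell_1\times(D\otimes_k\ell_2)$ is a subalgebra that is not free over $\ell$, which is impossible. So $\ell$ is a field.

Let $e(A)=3$. Every $B$-module between $(A+x^2S)_B$ and $(A+xS)_B$ is a ring. Hence every subspace of $\bigl((A+xS)/(A+x^2S)\bigr)\otimes_k\ell$ is defined over $k$. Since $\ell\ne k$, this space has dimension at most one. By \eqref{count}, $\dim_k\fn/\ol{\fn^2}\geq2$.

Finally, suppose that $F\otimes_k\ell$ is not a field for some residue field $F$ of $D$. Being reduced and artinian, it has a non-trivial idempotent. This lifts to an idempotent $\varepsilon$ of $D\otimes_k\ell$ that is not in $D$. Write $\ell+\ell\varepsilon=D_0\otimes_k\ell$. Then $D_0$ is reduced of dimension two, and $D_0\not\cong k\times k$ because $\varepsilon\notin D_0$. So $D$ is a vector space over a quadratic extension of $k$, contradicting $\dim_kD=3$.
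\end{proof}

\subsection{Descent at a prime of height one}

We recall the theorem of Drozd and Ro\u{\i}ter \cite{DrR}, in the general form due to Green--Reiner, Wiegand and \c Cimen; see \cite[Chapter~4]{LW}. Let $(A',\fn')$ be a reduced noetherian local ring of dimension one. If $\ol{A'}$ is generated by three elements as an $A'$-module and $(A'+\fn'\ol{A'})/A'$ is cyclic, then $A'$ has \emph{finite Cohen--Macaulay type}. That is, it has only finitely many indecomposable finitely generated torsion-free modules, up to isomorphism.

\begin{Lemma}\label{finite}
Assume {\rm(c)}. Let $S$ be a large overring of $A$, and let $n\geq2$ be such that $\fc=x^nS\subseteq A$. For all $r$ and $s$, the group $\GL_r(S/\fc)\times\GL_s(A/\fc)$ has finitely many orbits on the set of surjective $r\times s$ matrices over $S/\fc$.
\end{Lemma}

\begin{proof}
For a surjective matrix $v$, let $M(v)\subseteq S^r$ be the preimage of the $A$-span of its columns. Then $M(v)S=S^r$, so an isomorphism $M(v)\to M(v')$ is given by an element of $\GL_r(S)$. Two surjections from $(A/\fc)^s$ onto the same module differ by an element of $\GL_s(A/\fc)$. Hence the isomorphism class of $M(v)$ determines the orbit of $v$. If $\ol A$ is finite over $A$, then $A$ has finite Cohen--Macaulay type by \eqref{count} and the theorem just quoted, and we are done.

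Suppose that $\ol A$ is not finite, so that the completion $\widehat A$ is not reduced. The statement depends only on the pair of rings $A/\fc\subseteq S/\fc$. We shall obtain the same pair from a reduced ring $A'$ of finite Cohen--Macaulay type and a finite birational extension $S'$ of $A'$. The previous argument then applies to $A'\subseteq S'$.

Summing over the minimal primes $P$ of $\widehat A$, we have
\[3=\sum_P\len(\widehat A_P)\,\len\bigl(\widehat A/(P+x\widehat A)\bigr),\]
and some $\widehat A_P$ has length at least two. So there are at most two minimal primes, and each $\widehat A/P$ is a discrete valuation ring with uniformizer $x$. Integral dependence can be tested in the rings $\widehat A/P$. Therefore $\fn/\ol{\fn^2}$ embeds in the product of their cotangent spaces. By (c), there are exactly two minimal primes, and there is $y\in\fn$ such that $y/x$ has residue $0$ at one of them and residue $1$ at the other.

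Since $y/x\in S$, we get $\widehat S=\cO\times\Gamma$, with one factor for each minimal prime. Here $\cO$ is a discrete valuation ring, and $\Gamma$ is a Cohen--Macaulay local ring whose total quotient ring has length two. Both $\cO$ and $\Gamma_{\rm red}$ are among the rings $\widehat A/P$. The nilradical of $\Gamma$ has square zero and is torsion-free of rank one over $\Gamma_{\rm red}$, so it is generated by one element $z$. By Cohen's Theorem, $\Gamma$ is a quotient of a complete regular local ring $T$ of dimension two, with regular parameters that lift $x$ and $z$. We denote the lifts by the same letters. The surjection $T/(z^2)\to\Gamma$ is bijective modulo $x$, since both sides then have length two. As $x$ is regular on $\Gamma$, we conclude that $\Gamma=T/(z^2)$.

Put $\Gamma'=T/(z^2-x^{2n+1})$. In each discrete valuation arising from the normalization of a component of $\Gamma'$, the value of $x$ is even. Since $\Gamma'/x\Gamma'$ has length two, the length formula used above shows that $\Gamma'$ is a domain. Let $S'=\cO\times\Gamma'$, so that $S'/x^nS'=S/\fc$, and let $A'\subseteq S'$ be the preimage of $A/\fc$.

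Then $A'$ is a reduced local ring and $S'$ is a finite birational extension of it. By the Eakin--Nagata Theorem, $A'$ is noetherian of dimension one. Its normalization is finite because $S'$ is complete. Its maximal ideal $\fn'$ satisfies $x\in\fn'\subseteq xS'$, so
\[\dim_k\ol{A'}/\fn'\ol{A'}=\dim_kS'/xS'=3.\]
If $y'\in\fn'$ lifts the class of $y$, then $y'/x$ still has residues $0$ and $1$, because $n\geq2$. So $x$ and $y'$ are linearly independent modulo $x^2\ol{A'}$. By the computation in \eqref{count}, $(A'+\fn'\ol{A'})/A'$ is cyclic. Hence $A'$ has finite Cohen--Macaulay type.
\end{proof}

\begin{Prop}\label{heightone}
If one of {\rm(a)}, {\rm(b)}, {\rm(c)} holds, then every $B$-lattice is extended from an $A$-lattice.
\end{Prop}

\begin{proof}
The semilocal principal ideal domain $\ol B=(\ol A)_B$ is the directed union of the rings $S_B$, with $S$ large. In case (a), $B=\ol B$ and all $B$-lattices are free. In the other two cases $\ell$ is a field, so $B$ is local with maximal ideal $\fn B$.

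Assume (b). Then $A$ and $B$ have multiplicity two, so they have the two-generator property. By Rush's Theorem \cite[Theorem~4.3]{rush}, lattices over a noetherian domain with this property are direct sums of ideals. So it is enough to consider a non-zero ideal $J$ of $B$. As $\ell$ is infinite, some element of $J$ generates $J\ol B$. After scaling, $B\subseteq J\subseteq S_B$ for some large $S$.

An $A$-module between $A$ and $S$ is generated by two elements, one of which can be taken to be $1$. Hence all submodules of $S/A$ are cyclic, and the layers $\fn^i(S/A)/\fn^{i+1}(S/A)$ have dimension at most one. The same then holds for $S_B/B$, whose only submodules are therefore the $\fn^i(S_B/B)$. Thus $J=(A+\fn^iS)_B$ for some $i$.

Assume (c), and let $N$ be a $B$-lattice of rank $r$. Since $N\ol B$ is free, we may assume that $NS_B=S_B^r$ for some large $S$. Take $\fc$ as in Lemma~\ref{finite}. Then $\fc S_B^r\subseteq N$, so $N$ is the preimage of the $B$-span of the columns of a surjective $r\times s$ matrix $w$ over $(S/\fc)_B$. Consider the problem $\cP=(E,V,0)$, where
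\[E=M_r(S/\fc)\times M_s(A/\fc),\qquad V=M_{r\times s}(S/\fc),\]
and the two factors of $E$ act on the left and on the right, respectively. By (c), $E$ is inert. Let $V'=M_{r\times s}(J(S)/\fc)$.

The problem $\cP/V'$ describes representations of a star-shaped species, with $k$ at the center and the residue fields of $S$ at the other vertices. The degrees of these fields over $k$ add up to at most three. So the species is of Dynkin type and $\cP/V'$ has finite type. By Proposition~\ref{reduction}, up to equivalence, $w\in v+V'_B$ with $v\in V$ and $\End(v+V')$ inert.

The matrix $v$ is surjective, since $w$ is. For every $m$, so is each matrix over $S/\fc$ that is congruent modulo $J(S)$ to the direct sum of $m$ copies of $v$. By Lemma~\ref{finite}, $\cP_v$ has finite type. A second application of Proposition~\ref{reduction} shows that $w$ is equivalent to some $v'\in V$. As $\GL_r(S_B)\to\GL_r((S/\fc)_B)$ is onto, $N\cong M(v')_B$.
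\end{proof}

\begin{Th}\label{local}
For a noetherian local domain $R$, statements {\rm(i)--(iv)} of Theorem~\ref{A} are equivalent.
\end{Th}

\begin{proof}
Theorem~\ref{necessary} gives (i)$\Rightarrow$(ii), and the Crawley--J\'onsson--Warfield Theorem gives (ii)$\Rightarrow$(i).

(ii)$\Rightarrow$(iii). By Lemma~\ref{KS}, an ideal of $H$ is isomorphic to some $M^h$. The module $M$ is a lattice of rank at most one, so it is isomorphic to an ideal.

(iii)$\Rightarrow$(iv). Let $P$ be a minimal prime of the reduced ring $H$. Then $PH_P=0$, whereas $IH_P\neq0$ for every non-zero ideal $I$ of $R$. So $P=0$ and $R$ is unibranch. Every divisor class of $\ol H$ is the class of $J\ol H$ for some ideal $J$ of $H$. By (iii), it comes from $\Cl(\ol R)$. The conditions on the primes follow from Lemma~\ref{three} and Proposition~\ref{abc}.

(iv)$\Rightarrow$(ii). By Propositions~\ref{heightone} and~\ref{allranks}, every $H$-lattice is extended. Since $Q\otimes_RH$ is a field, an $H$-module that is torsion-free over $R$ is torsion-free over $H$. Now apply Lemma~\ref{KS}.
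\end{proof}

\section{The global case}\label{s:global}

In this section $R$ is a domain, not necessarily local. We first show that lattices of higher rank can be indecomposable at only one maximal ideal.

\begin{Prop}\label{parity}
Under the hypothesis of Theorem~\ref{necessary}, there is at most one maximal ideal $\fm$ such that $R_\fm$ does not have the two-generator property.
\end{Prop}

\begin{proof}
Suppose that there are two such ideals, $\fm_1$ and $\fm_2$. For $i=1,2$, there is a submodule $Y_i\subseteq R_{\fm_i}^2$ of finite colength with local endomorphism ring. If $\fm_i$ has height at least two, this follows from Theorem~\ref{necessary} and Proposition~\ref{key}. If it has height one, we use Bass' construction: a local domain without the two-generator property has an indecomposable lattice of rank two \cite[Proposition~6.3]{AHP}. This lattice embeds in $R_{\fm_i}^2$ with finite colength, and its endomorphism ring is local by Theorem~\ref{necessary}.

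Let $Y=R^2\cap Y_1\cap Y_2$. Then $Y_{\fm_i}=Y_i$, and $Y$ is free at all other primes. So the ring $E=\sEnd_Y(R)=R/\Tr(Y)$ is the product of the non-zero artinian rings $E_{\fm_1}$ and $E_{\fm_2}$. By Lemma~\ref{lift}, there is $X\in\add(R\oplus Y)$ with $\sHom_Y(R,X)\cong E_{\fm_1}$.

By the Krull--Schmidt Theorem, $X_{\fm_i}\cong R_{\fm_i}^{a_i}\oplus Y_i^{b_i}$ for some $a_i,b_i$. Then $\sHom_Y(R,X)_{\fm_i}\cong E_{\fm_i}^{a_i}$, so $a_1=1$ and $a_2=0$. The rank of $X$ is both $1+2b_1$ and $2b_2$, a contradiction.
\end{proof}

\begin{Prop}\label{separable}
Assume that $R$ satisfies conditions {\rm(1)} and {\rm(2)} of Theorem~\ref{B}. Let $X$ be a direct summand of a direct sum of lattices $F=\bigoplus_iM_i$. Then every $a\in X$ lies in a finitely generated direct summand of $X$.
\end{Prop}

\begin{proof}
If $X$ has finite rank, it lies in a finite subsum of $F$, so it is finitely generated. We may therefore assume that $X$ has infinite rank, that $a\ne0$, and that $R$ is not a field.

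Fix a maximal ideal $\fm_0$ such that $R_\fm$ has the two-generator property for all maximal ideals $\fm\neq\fm_0$. These $\fm$ have height one. So $R$ is $h$-local: each non-zero element lies in finitely many maximal ideals, and each non-zero prime in only one. By (1), every direct summand of $X_\fm$ is a direct sum of lattices. For $\fm\neq\fm_0$ these can be taken of rank one, by Rush's Theorem. For such $\fm$, a finitely generated summand of $X_\fm$ can thus be enlarged to a summand of any greater finite rank.

Let $f$ be a map from a lattice $C$ to $F$. Let $\mathfrak s(f)$ be the ideal of all $s\in R$ such that $s\,\mathrm{Id}_C=\rho f$ for some $\rho\colon F\to C$. The image of $f$ lies in a finite subsum. Therefore $f_\fm$ is a split monomorphism exactly when $\mathfrak s(f)\not\subseteq\fm$. In particular, $f$ splits if it splits at all maximal ideals. If $f$ is injective, then $\mathfrak s(f)\neq0$, so $f$ splits at almost all of them.

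\emph{Step 1: there is $r$ such that, for every $\fm$, the element $a$ lies in a direct summand $C(\fm)$ of $X_\fm$ of rank $r$.} For almost all $\fm$, the module $R_\fm a$ is a summand of $X_\fm$. At each of the remaining maximal ideals, $a$ lies in a finitely generated summand. Hence any sufficiently large $r$ works for all $\fm\neq\fm_0$ at once. At $\fm_0$, the element $a$ lies in summands of arbitrarily large finite rank. We take for $r$ one of these ranks.

Extend $a$ to a linearly independent family of $r$ elements of $X$. For almost all $\fm$ it is a basis of a summand of $X_\fm$, which we take as $C(\fm)$. We can then identify each $C(\fm)\otimes Q$ with $Q^r$ in such a way that $a$ corresponds to the first basis vector $e_1$, and $C(\fm)=R_\fm^r$ for almost all $\fm$. By the Package Deal Theorem for $h$-local domains \cite[Theorem~5.7]{AHP}, there is a lattice $C\subseteq Q^r$ with $C_\fm=C(\fm)$ for all $\fm$. Notice that $e_1\in C$.

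\emph{Step 2: there is a split monomorphism $f\colon C\to X$ with $f(e_1)=a$.} Such a map exists at each maximal ideal. Clearing denominators, we find maps $g_1,\dots,g_n\colon C\to X$ and elements $s_1,\dots,s_n$ generating the unit ideal of $R$, such that
\[g_j(e_1)=s_ja\qquad\text{and}\qquad s_j\in\mathfrak s(g_j).\]
Write $F=N\oplus N'$, where $N$ is a finite subsum containing $a$ and all $g_j(C)$. The module $X\cap N'$ has infinite rank. So there is $h\colon C\to X\cap N'$ with kernel $C\cap Qe_1$. Put $C'=C\cap(Qe_2+\dots+Qe_r)$. There is a finite set $T$ of maximal ideals such that, for $\fm\notin T$, we have $C_\fm=R_\fm e_1\oplus C'_\fm$, the restriction $h|_{C'}$ splits at $\fm$, and $R_\fm a$ is a summand of $N_\fm$.

For $\fm\in T$, choose $j(\fm)$ with $s_{j(\fm)}\notin\fm$. By the Chinese Remainder Theorem, there are $t_1,\dots,t_n\in R$ such that, for each $\fm\in T$,
\[t_{j(\fm)}s_{j(\fm)}\equiv1\pmod{\fm}\qquad\text{and}\qquad t_j\in\fm\ \text{ for }j\neq j(\fm).\]
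The element $1-\sum t_js_j$ lies in $\fa=\bigcap_{\fm\in T}\fm$, and $\fa=\sum\fa s_j$. So, changing the $t_j$ by elements of $\fa$, we can arrange that $\sum t_js_j=1$. Put
\[g=\sum_jt_jg_j\qquad\text{and}\qquad f=g+h.\]
Then $f(e_1)=a$, and $g$ and $h$ are the components of $f$ in $N$ and $N'$.

Let $\fm\in T$. Modulo $\fm$, the map $g$ is a unit multiple of $g_{j(\fm)}$. By Nakayama's Lemma $g_\fm$ splits, and hence so does $f_\fm$.

Let $\fm\notin T$. Choose $\phi\colon N_\fm\to R_\fm e_1$ with $\phi(a)=e_1$, and a left inverse $\rho\colon N'_\fm\to C'_\fm$ of $h|_{C'_\fm}$. The endomorphism $\phi g+\rho h$ of $C_\fm$ fixes $e_1$ and induces the identity modulo $R_\fm e_1$. It is thus invertible, and $f_\fm$ splits.

Therefore $f$ splits, and $f(C)$ is a direct summand of $X$ that contains $a$.
\end{proof}

\begin{Th}\label{global}
The following statements are equivalent for a noetherian domain $R$.
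\begin{itemize}
\item[(i)] $\F_R$ is closed under direct summands.
\item[(ii)] For every lattice $L$, all modules in $\Add(L)$ are direct sums of finitely generated modules.
\item[(iii)] $R$ satisfies conditions {\rm(1)} and {\rm(2)} of Theorem~\ref{B}.
\end{itemize}
\end{Th}

\begin{proof}
Clearly (i) implies (ii). By Theorem~\ref{necessary} and Proposition~\ref{parity}, (ii) implies (iii).

Assume (iii), and let $X$ be a direct summand of a module in $\F_R$. By Kaplansky's Theorem \cite[Theorem~2.47]{libro}, $X$ is a direct sum of countably generated modules. So we may assume that $X$ has generators $a_1,a_2,\dots$. Put $X_0=X$. Using Proposition~\ref{separable}, write successively $X_{n-1}=C_n\oplus X_n$, where $C_n$ is a lattice containing the component of $a_n$ in $X_{n-1}$. Then $X=\bigoplus_nC_n$.
\end{proof}

\section{Pure projective modules over local rings}\label{s:pure}

We return to the notation of Section~\ref{s:descent}. Now $R$ need not be a domain, and modules may have torsion.

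\begin{Th}\label{pure}
For a commutative noetherian local ring $R$, statements {\rm(i)--(iv)} of Theorem~\ref{C} are equivalent.
\end{Th}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is the Crawley--J\'onsson--Warfield Theorem.

(i)$\Rightarrow$(iv). Statement (i) passes to factor rings, so every $R/\fp$ is unibranch by Theorem~\ref{necessary}. Suppose that $\fp R_\fp$ is not principal for some $\fp\in W$, and take $\fp$ maximal with this property. If $\fq\supsetneq\fp$, then $\fq R_\fq$ is not principal either, so $\fq\notin W$. Replacing $R$ by $R/\fp^2$, we may assume that $\fp^2=0$ and $W=\{\fp\}$. Put $D=R/\fp$, and choose $x,y\in\fp$ that are linearly independent in the $k(\fp)$-vector space $\fp R_\fp$.

For $0\neq a\in D$ and a companion matrix $C\in M_n(D)$, let $M(a,C)$ be the cokernel of $\Theta=axI_n-yC\colon R^n\to R^n$. This makes sense because $\fp$ is a $D$-module. An endomorphism of $M(a,C)$ is induced by a matrix $\Phi$ such that $\Phi\Theta=\Theta\Psi$ for some $\Psi$. Comparing the coefficients of $x$ and $y$, we see that such a $\Psi$ exists exactly when the reduction of $\Phi$ modulo $\fp$ commutes with $C$. So reduction modulo $\fp$ maps $\End(M(a,C))$ onto $D[C]$, with a kernel of square zero.

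Since $D$ is not henselian, there is a monic polynomial $f\in D[t]$, of degree $n$ say, such that $D[t]/(f)$ is not semiperfect. Let $a\neq0$ be a non-unit of $D$. Let $C$ and $C'$ be the companion matrices of $f(t)$ and $a^nf(t/a)$. Put $M=M(1,C)$ and $Y=M(a,C')$. Then $\End(M)$ is not semiperfect, while $\End(Y)$ is local because $a^nf(t/a)\equiv t^n$ modulo $a$.

Over $k(\fp)$, the matrix $C'$ is similar to $aC$, so $M_\fp\cong Y_\fp$. Hence $E=\sEnd_Y(M)$ vanishes at $\fp$. It is therefore module-finite over a henselian local ring, and so it is semiperfect. This contradicts Proposition~\ref{semiperfect}(ii).

(iii)$\Rightarrow$(iv). The only prime of $H$ over $\fp$ is $\fp H$, so $R/\fp$ is unibranch. Every subspace of $(\fp/\fp^2)_\fp\otimes_{k(\fp)}\ell(\fp)$ is defined over $k(\fp)$. If $\fp\in W$, this forces $\dim_{k(\fp)}(\fp/\fp^2)_\fp\leq1$.

(iv)$\Rightarrow$(iii). The primes of $H$ are the ideals $\fq H$, with $\fq$ prime in $R$. So, for $\fp\in W$, the ring $H_\fp$ is local and its maximal ideal $\fp H_\fp$ is principal. Its non-zero ideals are powers of $\fp H_\fp$, and Lemma~\ref{gluing}(ii) applies.

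(iv)$\Rightarrow$(ii). By Lemma~\ref{KS}, we must show that every finitely generated $H$-module $N$ is extended. We use induction on
\[\lambda(N)=\sum_{\fp\in W}\len_{H_\fp}\Gamma_\fp(N_\fp),\]
where $\Gamma_\fp$ denotes the submodule of elements annihilated by a power of $\fp$. The sum is finite, because only associated primes contribute. If $N_\fp=0$ for all $\fp\in W$, put $\fa=\ann_R(N)$. Then $N$ is a module over $H/\fa H=R/\fa$, so it is extended.

Otherwise, take $\fp\in W$ minimal with $N_\fp\neq0$. Then $N_\fp$ has finite length over the principal ideal ring $H_\fp$. So there are $n\geq1$ and a map $f\colon N\to H/\fp^nH$ that is a split epimorphism at $\fp$. The module $f(N)$ is extended, by (iii). Let $\fq\in W$ be different from $\fp$. If $\fp\not\subseteq\fq$, then $f(N)_\fq=0$. If $\fp\subsetneq\fq$, then $H_\fq$ is a discrete valuation ring and $\fp H_\fq=0$, so $f(N)_\fq$ is free. Hence $0\to\Ker f\to N\to f(N)\to0$ splits on $W$, and $\lambda(\Ker f)<\lambda(N)$. We conclude by Lemma~\ref{gluing}(iii).
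\end{proof}

\section{Examples}\label{s:examples}

For normal domains, Theorem~\ref{A} takes a simple form.

\begin{Cor}\label{normal}
Let $R$ be a normal local domain. Then $\F_R$ is closed under direct summands if and only if $\Cl(R)\to\Cl(R^h)$ is onto and $R/\fp$ is henselian for every prime $\fp$ of height at least two. In particular, this holds for every regular local ring of dimension two. \qed
\end{Cor}

\begin{Cor}
Let $R$ be a domain that is essentially of finite type over a field or over $\mathbb Z$. If $\F_R$ is closed under direct summands, then $\dim R\leq2$. If, in addition, $R$ is of finite type, then $\dim R\leq1$.
\end{Cor}

\begin{proof}
Suppose that a maximal ideal $\fm$ has height at least three. Choose a prime $\fp\subseteq\fm$ of height at least two such that $D=R_\fm/\fp R_\fm$ has dimension one. By Theorems~\ref{A} and~\ref{B}, $D$ is henselian, so $\ol D$ is a henselian discrete valuation ring. Its field of fractions is a number field or a function field, so it carries a second normalized discrete valuation $\nu$. By weak approximation, there is $z\in1+J(\ol D)$ with $\nu(z)=1$. But Hensel's Lemma makes $z$ a $q$-th power for every prime number $q$ that is invertible in $D$, a contradiction.

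A domain of finite type and of dimension two has infinitely many maximal ideals of height two. So it fails condition (2) of Theorem~\ref{B}.
\end{proof}

\begin{Ex}
Let $R_c$ be the localization of $\mathbb C[x,y,z]/(x^2+y^3+z^c)$ at the origin, for $c=5,7$. Both rings are factorial \cite{fossum}, but the completion is factorial only for $c=5$ \cite[\S25]{lipman}. Finitely generated modules over the completion that are locally free on the punctured spectrum are extended from the henselization \cite[Th\'eor\`eme~3]{elkik}. Hence $\Cl(R_c^h)\cong\Cl(\widehat{R_c})$. By Corollary~\ref{normal}, $\F_{R_5}$ is closed under direct summands and $\F_{R_7}$ is not.
\end{Ex}

\begin{Ex}
Let $K$ be a field, let $1<a<b$ be coprime integers, and let $R$ be the localization of $K[s^a,s^b,t]$ at the origin. Then $\ol R=K[s,t]_{(s,t)}$, so $R$ is unibranch and $\Cl(\ol{R^h})=0$. The only singular prime of height one is $\fp=(s^a,s^b)$. The ring $R/\fp=\ol R/s\ol R=K[t]_{(t)}$ is unibranch and not henselian. We have $e(R_\fp)=a$, and $\ol{\fp^2R_\fp}$ consists of the elements of order at least $2a$ in $s$.

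By Theorem~\ref{A}, $\F_R$ is closed under direct summands if and only if $a=2$ or $(a,b)\in\{(3,4),(3,5)\}$. These are the cylinders over the curve singularities $A_{2n}$, $E_6$ and $E_8$.
\end{Ex}

\begin{Ex}
Localize $K[s,t]$ at the complement of $(s,t)\cup(s-1)$. The result is a regular domain with one maximal ideal of height two and one of height one, so it satisfies the conditions of Theorem~\ref{B}. The localization at the complement of $(s,t)\cup(s-1,t)$ does not, although both of its local rings at maximal ideals do.
\end{Ex}

\begin{Ex}
Let $R=\mathbb Z_{(p)}[[x]]$. If $\fp$ is a prime other than $0$ and $xR$, then $R/\fp$ is $x$-adically complete and artinian modulo $x$, so it is a complete local ring. The domains $R$ and $R/xR$ are normal, and the localizations of $R$ at $0$ and at $xR$ are principal ideal domains. By Theorem~\ref{C}, every pure projective $R$-module is a direct sum of finitely generated modules with local endomorphism rings, although $R$ is not henselian.
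\end{Ex}

\end{document}
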